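# Secure Network Coding over Links of Unequal Capacity: Exact Secrecy Capacity and the Boundary of Decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study the secrecy capacity of an acyclic network with unequal link capacities in which an eavesdropper taps any $K$ links. We classify the problem by the numbers of taps, sinks, and nodes that generate random keys. When all three numbers equal one, the capacity is shown to be the value of a linear program of polynomial size. In every other case, no algorithm can decide whether the capacity reaches a given integer, and linear codes can be strictly suboptimal. In particular, the problem is undecidable for one source, one sink, deterministic relays and two taps, even if all but four links have unit capacity. For networks with unit capacities only, it is undecidable with three key-generating nodes when $K$ is part of the input. The results hold under both perfect and weak secrecy.

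## I. Introduction

Information-theoretic security protects a message without any assumption on the computing power of the adversary [1], [2]. Its basic tool is randomness that fills the observation of the eavesdropper but can be removed on the way to the legitimate receiver. This randomness appears as the key of a coset code in [3] and as artificial noise in [4].

Cai and Yeung [5] introduced the corresponding problem for networks. They showed that, if all links have unit capacity and only the source generates keys, the secrecy capacity against $K$ taps is the minimum cut less $K$. Unequal capacities were studied by Cui, Ho and Kliewer [6]. They showed that the cut-set bound is no longer achievable, proposed a scheme in which relays cancel keys, and proved that finding the capacity is NP-hard. The capacity itself was left open. Unequal rates also arise from beam scheduling in millimeter-wave (mm-Wave) networks, for which bounds and special cases were obtained in [7], [8].

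Keys generated away from the source have also been considered. In [9], the multiple-unicast problem was reduced to secure unicast with one tap when all nodes may generate keys. The authors of [10] solved the case of a single key-generating node, not necessarily the source, and left open the case of several such nodes.

Chan and Grant [11] encoded entropy vectors as network coding problems. In [12], they extended this encoding to secure multicast, using purpose-built wiretap sets and a number of sinks that grows with the instance. Exact solvability of general network coding problems was proved undecidable in [13]. More recently, Yashfe [14] proved that limits of entropy vectors cannot be recognized by an algorithm.

To the best of our knowledge, these works do not determine what happens when the numbers of taps, sinks and key-generating nodes are bounded. With one sink and deterministic relays, the source can precode against interference, so the usual reductions from multiple unicast do not apply. Moreover, a construction must withstand every set of $K$ links, not only selected ones. We resolve all bounded cases. Our contributions are as follows.

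1) For one tap, one sink and keys generated only at the source, we prove that the key cancellation scheme of [6] is optimal on every network. The same proof gives the one-tap capacity of the mm-Wave networks of [7], [8].

2) We prove that raising any one of the three numbers to two makes the problem undecidable and linear codes insufficient. For the single-sink problem of [6], this strengthens NP-hardness to undecidability, for every fixed $K\ge2$.

3) We prove that three key-generating nodes make the problem undecidable even with unit capacities.

Section II describes the model. The solvable case is treated in Section III and the remaining cases in Section IV. Section V evaluates an example, and Section VI concludes the paper.

*Notation:* $[n]=\{1,\dots,n\}$, and logarithms are binary. We write $u\xrightarrow{c}v$ for one link of capacity $c$. We write $u\overset{c}{\Rightarrow}v$ for a *bundle* of $c$ parallel unit links, each of which costs one tap. The name of a link or bundle also denotes its content.

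## II. System Model

### A. Network Model

A network is a finite directed acyclic multigraph with link set $\mathcal E$ and rational capacities $c_e$. It has a source $s$ with no incoming links and one or more sinks with no outgoing links. A specified set of *key nodes*, which includes $s$, have unlimited private randomness. The private randomness of different nodes is independent, and independent of the message.

In a code of length $N$, the source holds a uniform message $W$, and link $e$ carries a string $S_e$ of at most $Nc_e$ bits. This string is a function of the strings entering the tail of $e$, of the private randomness of that node, if any, and of $W$ if the tail is $s$. Every sink must decode $W$.

### B. Secure Transmission

The eavesdropper (Eve) observes $S_{\mathcal A}$ for an unknown set $\mathcal A$ of at most $K$ links. A rate $R$ is achievable if there are codes with $N\to\infty$, $H(W)/N\to R$, vanishing error probability, and $I(W;S_{\mathcal A})=o(N)$ for every such $\mathcal A$. The secrecy capacity $C$ is the supremum of the achievable rates. It is itself achievable, by a diagonal argument.

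Our converses use this weak criterion, whereas our codes have zero error and zero leakage. The results therefore also hold under the stronger criteria.

### C. An Illustrative Example

Consider a line $s,a,b,t$ with $K=1$ and deterministic relays. The first hop has four links of capacity $1/4$, the second has two links of capacity $1$, and the third has four links of capacity $\gamma/4$, where $0<\gamma\le1$.

On the second hop, the key must be as long as the message. On the third hop, a key of one third of that length is enough. Relay $b$ should therefore cancel part of the key. On the other hand, the whole key must cross the first hop, so the hops cannot be optimized separately. We return to this network in Section V.

## III. Secrecy Capacity Analysis

In this section, there is one sink $t$, one tap, and no key node other than $s$. For $z\in\mathbb R_{\ge0}^{\mathcal E}$, let $\lambda_e(z)$ be the maximum flow from $s$ to $t$ under capacities $z$ after the head of link $e$ has been moved to $t$.

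**Theorem 1.** *The secrecy capacity is*

$$
C=\max_{0\le z\le c}\ \min_{e\in\mathcal E}\ \big[\lambda_e(z)-z_e\big].\tag{1}
$$

*It is attained by a linear code and can be computed in polynomial time.*

*Proof:* See Appendix B. ∎

**Remark 1.** The achievability of (1) is a form of Strategy 1 in [6]. The new part is the converse. It works because the entropy of Eve's observation is a single coordinate $z_e$. With two taps, that entropy depends on the correlation between two links, which $z$ does not record.

In the 1-2-1 model of mm-Wave networks [7], links are activated by a fixed schedule. At any time, node $v$ uses at most $M_v$ incoming and $M_v$ outgoing links, where $M_v=1$ for relays and $M_s=M_t=M$.

**Corollary 1.** *The one-tap secrecy capacity of a 1-2-1 network is given by (1), with the maximum taken over all $z$ and $f\in[0,1]^{\mathcal E}$ such that*

$$
0\le z_e\le c_ef_e,\qquad \sum_{e\text{ into }v}f_e\le M_v,\qquad \sum_{e\text{ out of }v}f_e\le M_v .
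$$

*Proof:* The activation fractions of any schedule satisfy these constraints, so the converse of Theorem 1 applies. The constraints on $f$ form a bipartite incidence matrix, which is totally unimodular. Hence every feasible rational $f$ is realized by a periodic schedule. The code of Theorem 1 is then pipelined over successive periods. ∎

## IV. Effects of Additional Taps, Sinks and Key Nodes

### A. A Network That Tests Entropy Vectors

A vector $h=(h(\alpha))_{\alpha\subseteq[n]}$ is *almost entropic* if it is a limit of vectors $(H(V_i:i\in\alpha))_\alpha$ of finitely valued random variables. These vectors form a closed convex cone $\overline{\Gamma_n^*}$ [15]. We use the following result.

**Fact** ([14, Theorem 1.1]). *No algorithm decides, given $n$ and an integer vector $h$, whether $h\in\overline{\Gamma_n^*}$.*

Call an integer vector $h$ *admissible* if $n\ge2$, $h(\emptyset)=0$, $h$ is monotone and submodular, and $h(\{i\})\ge1$ for all $i$. The Fact remains true for admissible vectors. Indeed, a vector that is not a polymatroid can be rejected, elements of rank zero can be deleted, and the case $n\le1$ is trivial.

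**Definition 1.** Let $h$ be admissible. To each nonempty $\alpha\subseteq[n]$ we assign a *stage*, which is a list of *tests*. Each test has a family of *side sets*.

- The first test of stage $\alpha$ has the side sets $\{i\}$, $i\in\alpha$.
- If $\alpha=\{i\}$, the stage has one further test for each $\beta\supsetneq\{i\}$, with the single side set $\beta$.

Number the tests $1,\dots,J$, stage after stage. For a test $j$ of stage $\alpha$, put $w_j=h(\alpha)$. Define

$$
r=h([n])+1,\qquad \ell=\sum_{j=1}^Jw_j\ \ge r .
$$

The *core* has input nodes $x,y$ and interior nodes $u_\beta$ (for nonempty $\beta\subseteq[n]$), $a_1,\dots,a_{J+1}$, $b_1,\dots,b_J$ and $d_1,\dots,d_J$. Its bundles are:

1. $U_\beta: x\overset{h(\beta)}{\Longrightarrow}u_\beta$, and $u_\beta\overset{h(\beta)}{\Longrightarrow}d_j$ whenever $\beta$ is a side set of test $j$;
2. $x\overset{r}{\Rightarrow}a_1$, and $y\overset{\ell}{\Rightarrow}a_j$ for every $j\le J+1$;
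3. $Z_j:a_j\overset{w_j}{\Longrightarrow}b_j$, followed by $b_j\overset{w_j}{\Longrightarrow}a_{j+1}$ and $b_j\overset{w_j}{\Longrightarrow}d_j$;
4. $P_\alpha:a_j\overset{r-h(\alpha)}{\Longrightarrow}a_{j'+1}$, where $j$ and $j'$ are the first and last tests of stage $\alpha$;
5. output bundles $T$ of width $r$ leaving $a_{J+1}$, and $O_j$ of width $w_j$ leaving $d_j$.

We write $O=(O_1,\dots,O_J)$, which has width $\ell$.

The tests are butterfly networks. Their use for enforcing entropy constraints comes from [11], and their use for merging many demands into two sessions comes from [16]. What we need in addition is that only one output, $O$, has to be free of interference, and that the nodes may randomize.

**Proposition 1.** *Let $h\in\overline{\Gamma_n^*}$ be admissible and let $\delta>0$. There are arbitrarily large integers $m\le N\le(1+\delta)m$ and a deterministic code of length $N$ for the core with the following properties, where $\mathbb F=\mathrm{GF}(2^m)$. If $x$ holds $\xi\in\mathbb F^r$ and $y$ holds $\eta\in\mathbb F^\ell$, then $T=\xi$ and $O=\eta$. Each link carries a function of $\xi$ and at most one coordinate of $\eta$.*

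*Proof:* See Appendix C. ∎

For the converse, consider a sequence of codes on a network containing the core. Pass to a subsequence on which $H(\cdot)/N$ converges for every tuple formed from $W$ and the link contents. Denote the limiting information measures by $\bar H$ and $\bar I$.

**Proposition 2.** *Let $X,Y,Q$ be tuples of link contents. Suppose that the outputs of $x$ are functions of $(X,Q)$, the outputs of $y$ are functions of $(Y,Q)$, and any inputs to interior nodes from outside the core are functions of $Q$. Suppose also that the private randomness of the interior nodes is independent of $(X,Y,Q)$. If*

$$
\bar I(X;Y|Q)=0,\qquad \bar I(O;Y|Q)\ge\ell,\qquad \bar I(T;X|Y,Q)\ge r,\tag{2}
$$

*then $\bar H(U_{\{i\}}:i\in\alpha\,|\,Q)=h(\alpha)$ for all $\alpha$. In particular, $h\in\overline{\Gamma_n^*}$.*

*Proof:* See Appendix C. ∎

### B. Undecidability of the Secrecy Capacity

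We embed the core in four networks, in each of which secrecy at a target rate $R_i$ forces (2).

**Network $\mathcal N_1$** has $K\ge2$ taps, sink $t$, key node $s$, and $R_1=2\ell+r$. It contains

$$
X:s\overset{r}{\Rightarrow}x,\quad E:s\xrightarrow{3\ell}y,\quad y\overset{\ell}{\Rightarrow}q_2,\quad y\overset{\ell}{\Rightarrow}q_3,
$$

$$
F_i:s\overset{\ell}{\Rightarrow}q_i,\quad B_i:q_i\xrightarrow{3\ell}t\qquad(i=1,2,3),
$$

and $K-2$ direct links $s\xrightarrow{3\ell}t$. The output $O$ enters $q_1$, and $T$ enters $t$.

**Network $\mathcal N_2$** has one tap, sinks $t_1,t_2$, key node $s$, and $R_2=\ell+r+1$. It contains

$$
G:s\xrightarrow{r+1}x,\quad B:s\xrightarrow{r+1}q,\quad E:s\overset{\ell}{\Rightarrow}y,\quad D:x\xrightarrow{1}v,
$$

$$
V:q\overset{r+1}{\Longrightarrow}v,\quad v\overset{r+2}{\Longrightarrow}t_1,\quad v\overset{r+2}{\Longrightarrow}t_2,\quad y\overset{\ell}{\Rightarrow}t_2 .
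$$

The output $O$ enters $t_1$, and $T$ enters $q$.

**Network $\mathcal N_3$** has one tap, sink $t$, key nodes $s,k_1$, and $R_3=\ell+r+1$. It contains

$$
k_1\overset{r}{\Rightarrow}x,\quad k_1\overset{r}{\Rightarrow}p,\quad s\overset{r+1}{\Longrightarrow}p,\quad E:s\overset{\ell}{\Rightarrow}y,
$$

$$
B:p\xrightarrow{r+1}q,\quad V:q\overset{r+1}{\Longrightarrow}t,\quad D:s\xrightarrow{1}t .
$$

The output $O$ enters $t$, and $T$ enters $q$.

**Network $\mathcal N_4$** has $r$ taps, sink $t$, key nodes $s,k_1,k_2$, and $R_4=\ell+r$. It contains

$$
k_1\overset{r}{\Rightarrow}x,\quad k_1\overset{r}{\Rightarrow}p,\quad s\overset{2r}{\Rightarrow}p,\quad s\overset{\ell+r}{\Longrightarrow}p',
$$

$$
E:p'\overset{\ell}{\Rightarrow}y,\quad B:p\overset{r}{\Rightarrow}q,\quad V:q\overset{r}{\Rightarrow}t,
$$

and a bundle of width $r$ from $k_2$ to each of $p',q,t$ and to every node of the core. The output $O$ enters $t$, and $T$ enters $q$.

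**Theorem 2.** *For every admissible $h$ and $i\in\{1,2,3,4\}$, the secrecy capacity of $\mathcal N_i$ is at most $R_i$, with equality if and only if $h\in\overline{\Gamma_n^*}$. For $i=3,4$, this remains true if any further nodes are made key nodes.*

*Proof:* See Appendix D. ∎

**Remark 2.** In $\mathcal N_1$, the pairs $(B_i,B_j)$ force the source to fill all its outgoing links. The pair $(E,B_1)$ then reveals too much unless its two links share $\ell$ units of information. That information can only travel through the core. The second tap thus imposes the demand of a second receiver.

**Theorem 3.** *Fix positive integers $K,\tau,\rho$. Consider the problem of deciding whether $C\ge R$, given a rational $R$ and a network with $K$ taps, at most $\tau$ sinks and at most $\rho$ key nodes.*

1. *If $K=\tau=\rho=1$, the problem is solvable in polynomial time.*
2. *Otherwise it is undecidable, even if $R$ is an integer and all links have unit capacity except for at most $K+2$ links of one common integer capacity.*

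*If $K$ is part of the input, the problem is also undecidable for unit-capacity networks with one sink and three key nodes.*

*Proof:* Part 1 is Theorem 1. The networks $\mathcal N_i$ and the integers $R_i$ are computable from $h$. By Theorem 2, deciding whether $C\ge R_i$ would contradict the Fact. For part 2, use $\mathcal N_1$ if $K\ge2$. If $K=1$, use $\mathcal N_2$ when $\tau\ge2$ and $\mathcal N_3$ when $\rho\ge2$. These networks have $K+2$, two and one non-unit links, respectively. The last statement follows from $\mathcal N_4$. ∎

**Remark 3.** Outside the case of Theorem 1, no rational linear program that can be constructed from the network, of any size, gives the capacity in general. Theorem 3 concerns exact comparison with $R$ and makes no claim about approximating $C$.

### C. Insufficiency of Linear Codes

A code is *linear* if all link contents are linear functions, over a finite field, of the message and of uniform keys.

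**Corollary 2.** *Each of the four families contains a network on which the supremum of the rates of linear codes, over all finite fields, is strictly less than $C$.*

*Proof:* Rank functions of subspaces satisfy Ingleton's inequality [17],

$$
I(V_1;V_2)\le I(V_1;V_2|V_3)+I(V_1;V_2|V_4)+I(V_3;V_4).
$$

A standard example violates it: let $V_3,V_4$ be independent uniform bits, and let $V_1,V_2$ be their minimum and maximum. The cone $\overline{\Gamma_4^*}$ has full dimension $15$, since it contains the linearly independent vectors $\alpha\mapsto\mathbf 1[\alpha\cap\beta\ne\emptyset]$, $\beta\neq\emptyset$. It therefore has a rational interior point that violates the inequality. Scaling this point gives an admissible $h$, for which $C=R_i$.

Suppose that linear codes approached $R_i$. By Appendix D and Proposition 2, $h$ would be a limit of normalized conditional entropy vectors of linear codes. These are multiples of rank functions, so $h$ would satisfy the inequality, a contradiction. ∎

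## V. Numerical Results

We evaluate (1) exactly for the network of Section II-C. If $z_1,z_2$ are the rates on the second hop, those two links give

$$
C\le\min\{1,z_1+z_2\}-\max\{z_1,z_2\}\le 1/2 .
$$

The third hop gives $C\le3\gamma/4$. Link rates $1/4$, $1/2$ and $\min\{\gamma,2/3\}/4$ on the three hops attain the smaller bound, so $C=\min\{1/2,3\gamma/4\}$.

If the sink must instead decode all keys, the total entropy is at most $\gamma$, and one link of the second hop carries at least half of it. The rate is then at most $\gamma/2$.

| $\gamma$ | Bound without key cancellation | Capacity | Cut-set bound |
|---|---|---|---|
| $1/2$ | $1/4$ | $3/8$ | $3/8$ |
| $2/3$ | $1/3$ | $1/2$ | $1/2$ |
| $4/5$ | $2/5$ | $1/2$ | $3/5$ |
| $1$ | $1/2$ | $1/2$ | $3/4$ |

For $2/3<\gamma<1$, the capacity lies strictly between the two benchmarks.

## VI. Conclusions

In this paper, we classified secure network coding over links of unequal capacity by the numbers of taps, sinks and key nodes. When each number is one, key cancellation is optimal and a linear program gives the capacity. In all other cases, the capacity can encode membership in the almost entropic cone, so comparing it with a given rate is undecidable. The unit-capacity problem with exactly two key nodes is not settled here, and neither is the complexity of approximation.

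## Appendix A: Preliminary Lemmas

The first lemma is the coset code of [3].

**Lemma 1.** *Let $\mu<\nu\le|\mathbb F|$. A vector $W\in\mathbb F^{\nu-\mu}$ and an independent uniform key $\kappa\in\mathbb F^\mu$ can be encoded as $A=(\kappa,\,W+\Lambda\kappa)\in\mathbb F^\nu$, for a fixed matrix $\Lambda$, so that any $\mu$ coordinates of $A$ are uniform and independent of $W$.*

*Proof:* Take a $\nu\times\mu$ Vandermonde matrix and change basis so that its first $\mu$ rows form the identity. Let $\Lambda$ consist of the other rows. Any $\mu$ rows are linearly independent, so the corresponding coordinates are uniform for each value of $W$. ∎

**Lemma 2.** *For a sequence of codes achieving rate $R$, the limits $\bar H,\bar I$ obey all Shannon inequalities and every conditional independence that holds for each code. Moreover, $\bar H(S_e)\le c_e$, $\bar H(W|S_{\mathcal A})=R$ for $|\mathcal A|\le K$, and $\bar H(W|S_{\mathrm{In}(t)})=0$ for every sink $t$, where $\mathrm{In}(t)$ is the set of links entering $t$.*

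*Proof:* Linear equalities and inequalities pass to the limit. The last two statements follow from the secrecy condition and Fano's inequality. ∎

## Appendix B: Proof of Theorem 1

*Converse.* Let $R$ be achievable and put $z_e=\bar H(S_e)\le c_e$. Fix a link $e$ and a node set $\mathcal U$ containing $s$ but not $t$. Let $\Delta$ be the set of links leaving $\mathcal U$ after the head of $e$ has been moved to $t$. Then $\Delta$ contains all links that leave $\mathcal U$ in the original network, and it contains $e$ if the tail of $e$ is in $\mathcal U$.

The nodes outside $\mathcal U$ are deterministic, so by induction in topological order their outputs are functions of $S_\Delta$. Hence $(S_{\mathrm{In}(t)},S_e)$ is a function of $S_\Delta$. By Lemma 2,

$$
R=\bar H(W|S_e)\le\bar H(S_{\mathrm{In}(t)},S_e)-z_e\le\sum_{e'\in\Delta}z_{e'}-z_e .
$$

Minimizing over $\mathcal U$ gives $R\le\lambda_e(z)-z_e$.

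*Achievability.* With one flow for each $e$, (1) is a linear program in $O(|\mathcal E|^2)$ variables. Take a rational optimum $(R,z)$ and an integer $L$ such that $LR$ and all $Lz_e$ are integers. Let link $e$ carry $Lz_e$ symbols of a large binary extension field. Let $\omega$ be the vector of symbols leaving $s$, and let the relays apply linear maps. Denote by $\mathcal T$ and $\mathcal L_e$ the spaces of linear functionals of $\omega$ seen at $t$ and on $e$.

For each fixed $e$, routing along an integral maximum flow gives

$$
\dim(\mathcal T+\mathcal L_e)\ge L(R+z_e).\tag{3}
$$

Thus a minor that certifies (3) is a nonzero polynomial in the relay coefficients. As in [18], over a large enough field some choice of coefficients makes all $|\mathcal E|$ minors nonzero.

Since $\dim\mathcal L_e\le Lz_e$, each $\mathcal T\cap\mathcal L_e$ then has codimension at least $LR$ in $\mathcal T$. A vector space over a field with more than $|\mathcal E|$ elements is not a union of $|\mathcal E|$ proper subspaces. We can therefore choose, one at a time, $LR$ independent functionals in $\mathcal T$ whose span meets every $\mathcal L_e$ trivially.

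The source draws $\omega$ uniformly subject to these functionals being equal to $W$. The sink recovers $W$. Since $\omega$ is uniform, every $S_e$ is independent of $W$. ∎

## Appendix C: Proofs of Propositions 1 and 2

### A. Proof of Proposition 1

Fix a small $\epsilon>0$. Choose finitely valued $V_1,\dots,V_n$ with rational joint probabilities whose entropy vector is within $\epsilon$ of $h$ in each coordinate. Let $L$ be a large multiple of the denominators, and let $\Theta$ be the set of length-$L$ sequences having this joint type.

The projection $\Theta_\alpha$ of $\Theta$ on the components in $\alpha$ is the type class of the marginal. Hence, for large $L$,

$$
\big|\log|\Theta_\alpha|-Lh(\alpha)\big|\le2\epsilon L .
$$

Put $\Omega=\Theta\times\{0,1\}^L$. By permutation symmetry, all fibers of $\Omega\to\Theta_\alpha$ have the same size, which is at most $2^{L(r-h(\alpha)+4\epsilon)}$.

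Set $N=\lceil L(1+4\epsilon)\rceil$ and $m=\lfloor L(1-2\epsilon)\rfloor$. For small $\epsilon$ and large $L$, we have $N\le(1+\delta)m$. Since $|\Omega|\ge2^{mr}$, we may regard $\xi$ as an element of $\Omega$. Both $h(\alpha)$ and $r-h(\alpha)$ are at least one. Therefore the projection of $\xi$ on $\Theta_\alpha$ has an index $\xi_\alpha$ of $Nh(\alpha)$ bits, and its position within the fiber has an index $\xi'_\alpha$ of $N(r-h(\alpha))$ bits. The pair $(\xi_\alpha,\xi'_\alpha)$ determines $\xi$.

Split $\eta$ into blocks $\eta_j\in\mathbb F^{w_j}$, and pad each coordinate with zeros to $N$ bits. Node $x$ sends $\xi$ to $a_1$ and sets $U_\beta=\xi_\beta$. Node $y$ sends $\eta$ to every $a_j$. The nodes $u_\beta$ and $b_j$ forward their inputs. In stage $\alpha$, set

$$
P_\alpha=\xi'_\alpha,\qquad Z_j=\xi_\alpha\oplus\eta_j .
$$

Node $a_{j+1}$ recovers $\xi_\alpha$ from $Z_j$ and $\eta$. At the end of the stage, it also receives $P_\alpha$ and recovers $\xi$. Thus every stage can be carried out, and $a_{J+1}$ outputs $\xi$.

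The side sets of test $j$ cover $\alpha$, so $d_j$ can compute $\xi_\alpha$ and output $\eta_j$. Each unit link involves at most one coordinate of $\eta$. ∎

### B. Proof of Proposition 2

All information measures in this proof are conditioned on $Q$. Let test $j$ belong to stage $\alpha$, and let $U^{(j)}$ be the tuple of the $U_\beta$ over its side sets.

*Step 1.* Since $O$ has width $\ell$, the second condition in (2) gives $\bar H(O|Y)=0$ and $\bar H(O_j)=w_j$. The string $O_j$ is computed from $(Z_j,U^{(j)},Q)$ and the randomness of $b_j$, $d_j$ and the $u_\beta$. That randomness is independent of $(Z_j,X,Y,Q)$. Also, $\bar I(U^{(j)};Y)=0$ by the first condition in (2). Therefore

$$
w_j=\bar I(O_j;Y)\le\bar I(Z_j;Y|U^{(j)})\le w_j-\bar H(Z_j|U^{(j)},Y),
$$

which gives

$$
\bar H(Z_j|U^{(j)},Y)=0.\tag{4}
$$

*Step 2.* The output $T$ is computed from $(Z_j,P_\alpha,Y,Q)$ and the randomness of $b_j,a_{j+1},\dots,a_{J+1}$. By data processing,

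$$
r\le\bar I(Z_j,P_\alpha;X|Y)\le\bar I(Z_j;X|Y)+r-h(\alpha).
$$

Since $Z_j$ has width $h(\alpha)$,

$$
\bar I(Z_j;X|Y)=\bar H(Z_j|Y)=h(\alpha).\tag{5}
$$

If $j<j'$ lie in the same stage, then $Z_{j'}$ is computed from $(Z_j,Y,Q)$ and the randomness of $b_j,a_{j+1},\dots,a_{j'}$. Thus $h(\alpha)=\bar I(Z_{j'};X|Y)\le\bar I(Z_{j'};Z_j|Y)$, and

$$
\bar H(Z_j|Z_{j'},Y)=0.\tag{6}
$$

*Step 3.* Write $g(\alpha)=\bar H(U_{\{i\}}:i\in\alpha)$. Applying (4) and (5) to the first test of stage $\alpha$ gives $g(\alpha)\ge h(\alpha)$. For singletons, equality follows from the width of $U_{\{i\}}$.

Now let $|\beta|\ge2$ and $i\in\beta$. In stage $\{i\}$, let $j$ be the first test and $j'$ the test with side set $\beta$. By (4) and (5),

$$
\bar H(U_{\{i\}}|Z_j,Y)=\bar H(U_{\{i\}}|Y)+\bar H(Z_j|U_{\{i\}},Y)-\bar H(Z_j|Y)\le0 .
$$

Combining this with (6), and with (4) for $j'$, yields $\bar H(U_{\{i\}}|U_\beta,Y)=0$. Since $\bar I(X;Y)=0$,

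$$
g(\beta)=\bar H(U_{\{i\}}:i\in\beta\,|\,Y)\le\bar H(U_\beta)\le h(\beta).
$$

Hence $g=h$. An entropy vector conditioned on $Q$ is a convex combination of entropy vectors, so $g$ lies in the closed convex cone $\overline{\Gamma_n^*}$. ∎

## Appendix D: Proof of Theorem 2

For each network, we first show that $C\le R_i$ and that rate $R_i$ forces (2). Proposition 2 then gives $h\in\overline{\Gamma_n^*}$.

Conversely, for $h\in\overline{\Gamma_n^*}$, we use Proposition 1 to send $R_i$ symbols of $\mathbb F$ with zero error and zero leakage. The rate $R_im/N$ tends to $R_i$ as $\delta\to0$. We take $m$ large enough for Lemma 1.

### A. Network $\mathcal N_1$

*Converse.* Let $Q$ be the content of the $K-2$ direct links, and condition all information measures on $Q$. Eve can tap these links and any two others. Write $B=(B_1,B_2,B_3)$ and $F=(F_1,F_2,F_3)$.

Node $q_i$ is deterministic and its inputs have total width $2\ell$, so $\bar H(B_i)\le2\ell$. For $\{i,j,k\}=\{1,2,3\}$,

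$$
R=\bar H(W|B_j,B_k)\le\bar H(B_i,T|B_j,B_k)\le2\ell+r .
$$

Suppose $R=R_1$. Then $\bar H(B_i|B_j,B_k)=2\ell$ for each $i$, and $\bar H(T|B)=r$. Hence

$$
\bar H(B,T)=6\ell+r.\tag{7}
$$

The pair $(B,T)$ is a function of $(X,E,F)$, whose total capacity is $6\ell+r$. Therefore $X,E,F_1,F_2,F_3$ have full entropy and are independent under $\bar H$.

Tapping $E$ and $B_1$ gives

$$
2\ell+r\le\bar H(B,T|E,B_1)\le6\ell+r-\bar H(E,B_1),
$$

so $\bar H(E,B_1)\le4\ell$. The string $B_1$ has entropy $2\ell$ and is a function of $(O,F_1)$. Thus $\bar H(O)=\ell$ and $\bar H(O,F_1|B_1)=0$. It follows that

$$
\bar H(E,F_1,O)\le4\ell=\bar H(E,F_1).
$$

Since $O$ is a function of $(X,E)$, which is independent of $F_1$, we obtain $\bar H(O|E)=\bar H(O|E,F_1)=0$. Thus $\bar I(O;E)=\ell$.

Consequently $\bar H(B|E,F)=0$, and (7) gives $\bar H(T|E)\ge r$. As $T$ is a function of $(X,E)$, condition (2) holds with $Y=E$.

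*Achievability.* Apply Lemma 1 with $\mu=4\ell+3\ell(K-2)$ and $\nu=\mu+R_1$. Split $A$ into $\xi\in\mathbb F^r$, six blocks $\eta^{(i)},\phi^{(i)}\in\mathbb F^\ell$ for $i=1,2,3$, and one block of length $3\ell$ for each direct link. Send

$$
X=\xi,\quad E=(\eta^{(1)},\eta^{(2)},\eta^{(3)}),\quad F_i=\phi^{(i)},\quad B_i=(\eta^{(i)},\phi^{(i)}).
$$

The core delivers $\xi$ and $\eta^{(1)}$, while $y$ sends $\eta^{(2)}$ and $\eta^{(3)}$ to $q_2$ and $q_3$. The sink obtains $A$ and hence $W$.

Any two of $E,B_1,B_2,B_3$ together carry $4\ell$ coordinates of $A$. Every unit link is a function either of one coordinate, or of $\xi$ and one coordinate of $\eta^{(1)}$. A unit link together with $E$, with some $B_i$, or with another unit link therefore involves at most $3\ell+r$, $2\ell+r+1$, or $r+2$ coordinates, respectively. Each of these is at most $4\ell$, because $r\le\ell$.

Any $K$ links include two that are not direct links, and every link involves at most $3\ell$ coordinates. Hence Eve sees a function of at most $\mu$ coordinates, which is independent of $W$.

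### B. Network $\mathcal N_2$

*Converse.* Decoding at the two sinks gives

$$
\bar H(W|O,V,D)=\bar H(W|E,V,D)=0.\tag{8}
$$

Since $D$ is a function of $G$, tapping $G$ gives $R\le\bar H(E,V|G)\le R_2$. Suppose $R=R_2$. Then $G,E,V$ are independent under $\bar H$. In particular, $\bar I(G;E|D)=0$.

Tapping $D$ gives $R_2=\bar I(W;O,V|D)\le\bar H(O,V|D)\le R_2$. Hence $\bar H(O|D)=\ell$ and $\bar H(O|W,D)=0$. By (8), $\bar H(O|E,V,D)=0$. Since $O$ and $D$ are functions of $(G,E)$,

$$
\bar H(O|E,D)=\bar I(O;V|E,D)\le\bar I(G,E;V)=0 .
$$

Thus $\bar I(O;E|D)=\ell$.

Tapping $B$ gives $\bar H(W|B,E,D)\ge R_2-\ell-1=r$. As $V$ is a function of $(B,T)$, (8) yields $\bar H(T|E,D)\ge r$. Since $T$ is a function of $(G,E)$, condition (2) holds with $(X,Y,Q)=(G,E,D)$.

*Achievability.* Apply Lemma 1 with $\mu=1$, and write $A=(\eta,\phi,\theta)\in\mathbb F^\ell\times\mathbb F^{r+1}\times\mathbb F$. The source draws an independent uniform $\xi\in\mathbb F^r$ and sends

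$$
G=(\xi,\theta),\qquad E=\eta,\qquad B=\phi+(\xi,0).
$$

Set $D=\theta$. Node $q$ uses $T=\xi$ to send $V=\phi$, and both sinks obtain $A$.

Link $B$ carries one coordinate of $A$ and $r$ symbols independent of $A$. Every other link carries a function of $\xi$ and one coordinate of $A$. Hence no link leaks information about $W$.

### C. Networks $\mathcal N_3$ and $\mathcal N_4$

*Converse.* We allow every node to randomize. Let $Q=D$ in $\mathcal N_3$, and let $Q$ consist of all outputs of $k_2$ in $\mathcal N_4$. Let $X$ consist of all outputs of $k_1$ and $x$. Let $Y$ consist of $E$ and all outputs of $y$. The randomness of the interior nodes is independent of $(W,B,X,Y,Q)$. The randomness of $k_1$ and $x$ does not affect $(W,Y,Q)$, so

$$
I(X;W,Y|Q)=0,\qquad I(O;W|Y,Q)=0.\tag{9}
$$

We have $\bar H(W|Q)=R$, by secrecy in $\mathcal N_3$ and by independence in $\mathcal N_4$. The sink decodes from $(O,V,Q)$, so

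$$
R=\bar I(W;O,V|Q)\le\bar H(O,V|Q)\le R_i .
$$

Suppose $R=R_i$. Then $\bar H(O|Q)=\ell$ and $\bar H(O|W,Q)=0$. By (9), $\bar H(O|Y,Q)=0$, and hence $\bar I(O;Y|Q)=\ell$.

In both networks, Eve can tap all of $B$, and this gives $\bar H(W|B,Q)\ge\ell+r$. In $\mathcal N_3$, the reason is that $\bar H(Q)\le1$. In $\mathcal N_4$, it is that $Q$ is independent of $(W,B)$. The bundle $E$ has width $\ell$, and $Y$ is computed from $(E,Q)$ and randomness independent of $(W,B,E,Q)$. Therefore

$$
\bar H(W|B,Y,Q)=\bar H(W|B,E,Q)\ge r .
$$

Similarly, $V$ is computed from $(B,T,Q)$ and the randomness of $q$, so

$$
\bar H(W|B,T,Y,Q)=\bar H(W|V,B,T,Y,Q)=0,
$$

where the last step uses $\bar H(O|Y,Q)=0$. We conclude that

$$
r\le\bar I(T;W|B,Y,Q)\le\bar I(T;W,B,X|Y,Q)=\bar I(T;X|Y,Q).
$$

Together with (9), this proves (2).

*Achievability for $\mathcal N_3$.* Take $A=(\eta,\phi,\theta)$ as for $\mathcal N_2$. The source sends $\eta$ to $y$, $\phi$ to $p$ and $\theta$ to $t$. Node $k_1$ draws a uniform $\xi\in\mathbb F^r$ and sends it to $x$ and $p$. Set $B=\phi+(\xi,0)$ and $V=\phi$. Decoding and secrecy follow as for $\mathcal N_2$.

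*Achievability for $\mathcal N_4$.* Write $W=(\eta,\phi)\in\mathbb F^\ell\times\mathbb F^r$. We use Lemma 1 four times, each time with $\mu=r$ and an independent key.

1. The source encodes $\eta$ on its bundle to $p'$.
2. The source encodes $\phi$ on its bundle to $p$.
3. Node $k_1$ sends a uniform key $\xi\in\mathbb F^r$ to $x$ and $p$, and $p$ sends $B=\phi+\Lambda\xi$.
4. Node $k_2$ sends one uniform key $\kappa\in\mathrm{GF}(2^N)^r$ on all its bundles. Every link whose two ends both receive $\kappa$ is padded with its own coordinate of $\Lambda'\kappa$, where $\Lambda'$ is given by Lemma 1 over $\mathrm{GF}(2^N)$. The head of the link removes the pad.

Under the pads, $E$ carries $\eta$, the core delivers $\xi$ and $\eta$, and $V$ carries $\phi$. The sink therefore decodes $W$.

Every link carries one coordinate of one of the four codewords, so Eve sees at most $r$ coordinates of each. Given $W$ and the first three keys, her coordinates of the fourth codeword are uniform. Given $W$, her coordinates of the first three codewords are uniform and independent of one another. Her whole observation is thus independent of $W$. ∎
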